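\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{{}^\kappa\kappa}
\newcommand{\tk}{{}^\kappa 2}
\newcommand{\lk}{{}^{<\kappa}\kappa}
\newcommand{\Fs}{\mathbf{\Sigma}^0_2}
\newcommand{\Gd}{\mathbf{\Pi}^0_2}
\newcommand{\D}{\mathrm{D}_\kappa}
\newcommand{\ODD}{\mathrm{ODD}_\kappa}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\conc}{{}^\frown}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}

\begin{document}

\title[The strength of two dichotomies]{The exact strength of the $\Fs$ dichotomy and of the Silver dichotomy for the generalized Baire space}
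\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\kappa=\kappa^{<\kappa}$ be uncountable. Szir\'aki and V\"a\"an\"anen showed, relative to a measurable cardinal, that consistently every $\Fs$ relation on an analytic subset of $\kk$ with an independent set of size $\kappa^+$ has a perfect independent set. They left the exact strength of this dichotomy open. We show that it is a Mahlo cardinal. The main step is to construct a binary $\Fs$ counterexample and a closed ternary one from $\square_\kappa$. It also follows that the Mahlo cardinal in the open dihypergraph dichotomy of Schlicht and Szir\'aki is necessary.

For equivalence relations, a weaker hypothesis gives more. After an inaccessible cardinal is L\'evy-collapsed to $\kappa^+$, the Silver dichotomy holds for all $\kappa$-Borel equivalence relations. This lowers Friedman's upper bound $0^\#$ to the optimal one.
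\end{abstract}

\maketitle

\section{Introduction}

Let $\kappa$ be an uncountable cardinal with $\kappa^{<\kappa}=\kappa$. The \emph{$\kappa$-Baire space} is $\kk$ with the topology generated by the clopen sets
\[
N_t=\{x\in\kk: t\subseteq x\}\qquad(t\in\lk),
\]
and $\tk$ is regarded as a subspace. Unions of at most $\kappa$ closed sets are called $\Fs$, and their complements $\Gd$. The \emph{Borel} sets are generated from the open sets by complements and unions of size $\kappa$. The \emph{analytic} sets are the continuous images of closed subsets of $\kk$. A \emph{perfect} set is the set of $\kappa$-branches of a ${<}\kappa$-closed subtree of $\lk$ with cofinally many splitting nodes. We only use the fact that a set has a perfect subset iff $\tk$ maps into it by a continuous injection \cite[Lemma~2.9]{LMS}.

Given a relation $R$ on $X$, a set $B\subseteq X$ is \emph{$R$-independent} if no tuple of pairwise distinct elements of $B$ is in $R$. This paper is about the following dichotomy.
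\begin{quotation}\noindent
$\D$: if a finitary $\Fs$ relation on an analytic subset of $\kk$ has an independent set of size $\kappa^+$, then it has a perfect independent set.
\end{quotation}
Its countable counterpart is a theorem of ZFC, by Kubi\'s \cite{Kubis} and Shelah \cite{Shelah}. Szir\'aki and V\"a\"an\"anen \cite[Theorem~2.4]{SV} derived $\D$ from a hypothesis $\mathrm I^-(\kappa)$ about ideals on $\kappa^+$, together with $\Diamond_\kappa$ or the inaccessibility of $\kappa$. Their assumptions hold after a measurable cardinal is collapsed to $\kappa^+$. They noted that $\D$ makes $\kappa^+$ inaccessible in $L$, and left its exact consistency strength open.

Later work lowered the upper bounds. Szir\'aki \cite{Sz} obtained the open graph dichotomy for analytic sets, and hence the case of closed binary relations, from an inaccessible cardinal. Schlicht and Szir\'aki \cite[Theorem~1.4]{SS} proved the open dihypergraph dichotomy for definable dihypergraphs from an inaccessible cardinal, and for arbitrary dihypergraphs from a Mahlo cardinal. The second version, together with $\Diamond_\kappa$, implies $\D$ (see Remark~\ref{ODD implies D}). They left open whether it needs the Mahlo cardinal. To our knowledge, no lower bound beyond an inaccessible cardinal was known for it or for $\D$.

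Our main result, proved in Section~\ref{square section}, supplies this lower bound.

\medskip\noindent
{\bf Theorem~\ref{square}.} {\it Assume $\square_\kappa$. Then there is a binary $\Fs$ relation on $\kk$ which has an independent set of size $\kappa^+$ but no perfect independent set. There is also a closed ternary relation with these properties.}
\medskip

By a theorem of Jensen \cite{Jensen}, $\square_\kappa$ holds whenever $\kappa^+$ is not Mahlo in $L$. In Section~\ref{Mahlo section} we use this to settle both problems.

\medskip\noindent
{\bf Theorem~\ref{exact}} (abridged){\bf .} {\it If $\D$ holds, then $\kappa^+$ is Mahlo in $L$. Conversely, $\D$ holds after a Mahlo cardinal is L\'evy-collapsed to $\kappa^+$.}

\medskip\noindent
{\bf Corollary~\ref{ODD}.} {\it The open dihypergraph dichotomy for arbitrary box-open $\kappa$-dimensional dihypergraphs on $\kk$ implies that $\square_\kappa$ fails, and hence that $\kappa^+$ is Mahlo in $L$.}
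\medskip

The converse part of Theorem~\ref{exact} can be obtained from \cite{SS}, and we do not claim it as new. We give a short direct proof, whose lemmas are needed for our other results.

The $\Fs$ bound in $\D$ is sharp: the dichotomy fails in ZFC for binary $\Gd$ relations, and also for Borel quasi-orders (Remark~\ref{sharp}). Equivalence relations behave differently. For them the dichotomy is known as the \emph{Silver dichotomy}. Friedman \cite{Fr} proved its consistency for all Borel equivalence relations from $0^\#$, and this is still the bound quoted in \cite{CS}. In Section~\ref{Silver section} we reduce it to an inaccessible cardinal, which is optimal.

\medskip\noindent
{\bf Theorem~\ref{Silver}.} {\it After an inaccessible cardinal is L\'evy-collapsed to $\kappa^+$, every Borel equivalence relation on an analytic subset of $\kk$ has either at most $\kappa$ classes or a perfect set of pairwise inequivalent elements.}
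\medskip

The proof adapts Stern's method of counting virtual Borel sets \cite{Stern}. It was asked in \cite{SV} whether the hypotheses used there imply the Silver dichotomy for all Borel equivalence relations. Theorem~\ref{Silver} shows that this dichotomy holds in the L\'evy collapse model of those hypotheses. We do not decide the implication itself.

The exact consistency strengths are now as follows.
\begin{center}
\begin{tabular}{l|l}
relations & strength of the dichotomy\\ \hline
closed, binary & inaccessible \cite{Sz}\\
Borel equivalence relations & inaccessible\\
closed, of any fixed arity $n\geq3$ & Mahlo\\
$\Fs$, of any fixed arity $n\geq 2$ & Mahlo\\
$\Gd$ binary relations; Borel quasi-orders & refutable in ZFC
\end{tabular}
\end{center}

\medskip\noindent
{\bf Notation.} For $0<\mu<\kappa$, the power ${}^\mu X$ carries the box topology, and a map on $X$ acts on ${}^\mu X$ coordinatewise. A set is \emph{meager} if it is a union of $\kappa$ nowhere dense sets. In $\kk$, $\tk$ and their powers, comeager sets are dense, and unions of fewer than $\kappa$ closed sets are closed. We write $\cl A$ for the closure of $A$ in $\kk$, and $\Delta(x,y)$ for the first coordinate at which distinct $x,y\in\kk$ differ. For $U\subseteq\lk$, $[U]$ is the set of those $x\in\kk$ all of whose proper initial segments are in $U$. A \emph{$\square_\kappa$-sequence} assigns to each limit $\gamma<\kappa^+$ a club $C_\gamma\subseteq\gamma$ of order type at most $\kappa$, so that $C_\xi=C_\gamma\cap\xi$ whenever $\xi<\gamma$ is a limit point of $C_\gamma$. The principle $\square_\kappa$ says that such a sequence exists.

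\section{Independent sets under the square principle}\label{square section}

In this section we prove Theorem~\ref{square}. We first describe the idea. Elements of $\kk$ will code well-ordered sequences of distinct points of $\kk$, called labels. There are $\kappa^+$ many codes whose sequences properly extend one another, but by a category argument there are never perfectly many. It remains to enforce, by a $\Gd$ condition on a pair of codes, that one sequence extends the other.

We do this by requiring that agreement of the two sequences propagates. At a stage of cofinality less than $\kappa$, it is enough to compare fewer than $\kappa$ earlier labels, and all the ways of doing so can be listed in advance. At a stage of cofinality $\kappa$ this is impossible. So each code also carries a coherent sequence of ladders, and coherence makes the two codes choose the same ladder there.

Fix a bijection between $\kappa$ and $3\times\kappa\times\kappa$, and use it to view each $x\in\kk$ as a triple of functions $o_x,c_x,l_x\colon\kappa\times\kappa\to\kappa$. Write $i<_xj$ iff $o_x(i,j)=1$. The \emph{$i$th label} of $x$ is $x^i=l_x(i,\cdot)\in\kk$. When a pair $(x,y)$ is understood, $i\approx j$ means that $x^i=y^j$.

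\begin{definition}\label{codes}
Let $Z$ be the set of $x\in\kk$ with the following properties.
\begin{enumerate}[(C1)]
\item $<_x$ is a strict well-order of $\kappa$ whose largest element is $0$.
\item The labels $x^i$ are pairwise distinct.
\item For each $i$, the function $c_x(i,\cdot)$ is nondecreasing as a map into $(\kappa,<_x)$, and its values are $\leq_x i$. For each $k<_xi$ there is an $\varepsilon<\kappa$ with $k\leq_xc_x(i,\varepsilon)<_xi$.
\item For each $i$ and each limit $\delta<\kappa$, the element $k=c_x(i,\delta)$ is the $<_x$-supremum of $\{c_x(i,\varepsilon):\varepsilon<\delta\}$. If $k<_xi$, then $c_x(k,\varepsilon)=c_x(i,\varepsilon)$ for all $\varepsilon<\delta$.
\end{enumerate}
Let $S$ be the set of $(x,y)\in Z\times Z$ with the following properties.
\begin{enumerate}[(S1)]
\item Suppose that $0\leq\eta<\kappa$ and that $i_\varepsilon\approx j_\varepsilon$ for all $\varepsilon<\eta$. If $i$ is the least strict $<_x$-upper bound of the $i_\varepsilon$, and $j$ is the least strict $<_y$-upper bound of the $j_\varepsilon$, then $i\approx j$.
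\item For all $i,j$, we have $i\approx j$ iff $c_x(i,\varepsilon)\approx c_y(j,\varepsilon)$ for all $\varepsilon<\kappa$.
\item $x^0\neq y^0$.
\end{enumerate}
Finally, let $T$ be the set of $(x,y)\in\kk\times\kk$ such that $x^0\neq y^0$ and either $x^0$ is a label of $y$ or $y^0$ is a label of $x$.
\end{definition}

\begin{lemma}\label{complexity}
$S$ is a $\Gd$ subset of $\kk\times\kk$.
\end{lemma}
\begin{proof}
A condition that is decided by reading fewer than $\kappa$ values of $x$ and $y$ is clopen. Since $\kappa>\omega$, the statement that a given $\omega$-sequence is not $<_x$-descending is of this kind. Hence (C1) is closed. The first half of (C3) and all of (C4) are also intersections of clopen conditions. Both (C2) and the second half of (C3) are intersections of $\kappa$ open conditions. Closed sets are $\Gd$, so $Z$ is $\Gd$.

The conditions $i\approx j$ and $c_x(i,\varepsilon)\approx c_y(j,\varepsilon)$ are closed. So is the statement that $i$ is the least strict upper bound of a given sequence $(i_\varepsilon:\varepsilon<\eta)$. Indeed, it says that $i_\varepsilon<_xi$ for all $\varepsilon$, and that each $k<_xi$ satisfies $k\leq_xi_\varepsilon$ for some $\varepsilon<\eta$. Thus (S1) and (S2) are conjunctions of $\kappa^{<\kappa}=\kappa$ implications, each with a closed hypothesis and a closed conclusion. Such an implication defines the union of an open set and a closed set, which is $\Gd$. Finally, (S3) is open.
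\end{proof}

The next lemma is the core of the argument.

\begin{lemma}\label{comparison}
$S\subseteq T$.
\end{lemma}
\begin{proof}
Let $(x,y)\in S$. Let $(i_\xi:\xi\leq\alpha)$ and $(j_\xi:\xi\leq\beta)$ be the increasing enumerations of $(\kappa,<_x)$ and $(\kappa,<_y)$. By symmetry we may assume $\alpha\leq\beta$. For $\xi\leq\alpha$, define $u_\xi,v_\xi\colon\kappa\to\xi+1$ by
\[
c_x(i_\xi,\varepsilon)=i_{u_\xi(\varepsilon)},\qquad c_y(j_\xi,\varepsilon)=j_{v_\xi(\varepsilon)}.
\]
We show by induction on $\gamma\leq\alpha$ that $i_\gamma\approx j_\gamma$. This suffices, since $i_\alpha=0$ and (S3) holds.

If $\gamma$ is zero, a successor, or a limit of cofinality less than $\kappa$, then it is the least strict upper bound of a set of fewer than $\kappa$ ordinals. In this case (S1) applies.

Suppose that $\gamma$ has cofinality $\kappa$. We first check that
\begin{equation}\label{same below}
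u_\xi=v_\xi\quad\text{for all }\xi<\gamma.
\end{equation}
Fix $\xi<\gamma$ and $\varepsilon<\kappa$. From $i_\xi\approx j_\xi$ and (S2) we get $i_{u_\xi(\varepsilon)}\approx j_{v_\xi(\varepsilon)}$. The induction hypothesis also gives $i_{v_\xi(\varepsilon)}\approx j_{v_\xi(\varepsilon)}$. The labels of $x$ are distinct, so $u_\xi(\varepsilon)=v_\xi(\varepsilon)$.

By (C3), the values of $u_\gamma$ below $\gamma$ are cofinal in $\gamma$. As $u_\gamma$ is nondecreasing and $\gamma$ has cofinality $\kappa$, it never takes the value $\gamma$. The same holds for $v_\gamma$. So by (C4), $u_\gamma$ and $v_\gamma$ are nondecreasing, continuous and cofinal maps from $\kappa$ to $\gamma$. Since $\kappa$ is regular and uncountable, they agree on a club of limit ordinals $\delta<\kappa$. For such a $\delta$, let $\xi=u_\gamma(\delta)=v_\gamma(\delta)<\gamma$. Then (C4) and \eqref{same below} give
\[
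u_\gamma\res\delta=u_\xi\res\delta=v_\xi\res\delta=v_\gamma\res\delta.
\]
Hence $u_\gamma=v_\gamma$. By the induction hypothesis, $c_x(i_\gamma,\varepsilon)\approx c_y(j_\gamma,\varepsilon)$ for all $\varepsilon<\kappa$. Now (S2) gives $i_\gamma\approx j_\gamma$.
\end{proof}

\begin{lemma}\label{category}
If $f$ is a continuous map from $\tk$ or $\kk$ into $\kk$, then the set $f^{-1}[T]=\{(a,b):(f(a),f(b))\in T\}$ is not comeager.
\end{lemma}
\begin{proof}
Suppose that it is comeager. For $j<\kappa$, consider the closed set
\[
F_j=\{(a,b):f(a)^0=f(b)^j\}.
\]
If $F_j$ contained a nonempty open rectangle $U\times U'$, then $f(a)^0$ would be constant for $a\in U$, and $U\times U$ would miss $f^{-1}[T]$. So each $F_j$ is nowhere dense. But the sets $F_j$ and their reflections in the diagonal cover $f^{-1}[T]$. Thus $f^{-1}[T]$ is also meager, a contradiction.
\end{proof}

\begin{theorem}\label{square}
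Assume $\square_\kappa$. Then there is a binary $\Fs$ relation on $\kk$ which has an independent set of size $\kappa^+$ but no perfect independent set. There is also a closed ternary relation with these properties.
\end{theorem}
\begin{proof}
Let $R$ be the complement of $S$ in $\kk\times\kk$. It is $\Fs$ by Lemma~\ref{complexity}. If $f\colon\tk\to\kk$ were a continuous injection with $R$-independent range, then $f^{-1}[T]$ would contain the complement of the diagonal, by Lemma~\ref{comparison}. This contradicts Lemma~\ref{category}. So $R$ has no perfect independent set.

To find a large independent set, fix a $\square_\kappa$-sequence. Put $C_0=\emptyset$ and $C_{\xi+1}=\{\xi\}$. For $\gamma<\kappa^+$ and $\varepsilon<\kappa$, let $c(\gamma,\varepsilon)$ be the $\varepsilon$th element of $C_\gamma$ if there is one, and $\gamma$ otherwise. Note that
\begin{equation}\label{sup}
\gamma=\sup_{\varepsilon<\kappa}c(\gamma,\varepsilon).
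\end{equation}
Fix distinct points $r_\xi\in\kk$ for $\xi<\kappa^+$. For $\kappa\leq\beta<\kappa^+$, choose a bijection $\pi_\beta\colon\kappa\to\beta+1$ with $\pi_\beta(0)=\beta$, and choose $x=x_\beta$ so that
\[
i<_xj\iff\pi_\beta(i)<\pi_\beta(j),\qquad
\pi_\beta(c_x(i,\varepsilon))=c(\pi_\beta(i),\varepsilon),\qquad
x^i=r_{\pi_\beta(i)}.
\]
Properties (C1)--(C3) are immediate, and (C4) holds because the sets $C_\gamma$ are closed and coherent. So $x_\beta\in Z$.

Consider a pair $(x_\alpha,x_\beta)$ with $\alpha\neq\beta$. Here $i\approx j$ just means $\pi_\alpha(i)=\pi_\beta(j)$. This gives (S1), (S3) and the forward direction of (S2). The backward direction follows from \eqref{sup}. Hence $\{x_\beta:\kappa\leq\beta<\kappa^+\}$ is an $R$-independent set of size $\kappa^+$.

For the last claim, write $R$ as an increasing union of closed sets $R_\alpha$, $\alpha<\kappa$, and let
\[
R'=\{(x,y,z): x=z\text{ or }(x,y)\in R_{\Delta(x,z)}\}.
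\]
This relation is closed, since $\Delta$ is locally constant off the diagonal. Every $R$-independent set is $R'$-independent. Conversely, suppose that $f\colon\tk\to\kk$ is a continuous injection with $R'$-independent range. Given $a\neq b$ and $\alpha<\kappa$, choose $a'\notin\{a,b\}$ so close to $a$ that $\Delta(f(a),f(a'))\geq\alpha$. Then $(f(a),f(b))\notin R_\alpha$. So the range of $f$ is $R$-independent, which is impossible.
\end{proof}

Adding dummy coordinates gives counterexamples of all larger finite arities.

\begin{remark}\label{sharp}
Without $\square_\kappa$, we can still define the points $x_\beta$, with arbitrary functions $c_{x_\beta}$. This gives two counterexamples in ZFC.

First, any two distinct $x_\beta$ are $T$-related, and $T$ is $\Fs$. By Lemma~\ref{category}, the complement of $T$ is a $\Gd$ relation with an independent set of size $\kappa^+$ and no perfect one. For the corresponding phenomenon in the countable case, see \cite{Shelah,KV}.

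Second, each $x$ in the $\Gd$ set defined by (C1) and (C2) codes the sequence of its labels in the order $<_x$. Let $x\preceq y$ if the two sequences are equal, or if they differ at a common position and, at the first such position, the label of $x$ is lexicographically smaller. This is a quasi-order. It is Borel, because quantifiers over $\kappa$ suffice to say that $\approx$ is an order isomorphism between two given initial segments. Two codes are incomparable iff one sequence properly extends the other, and then they are $T$-related. So $\preceq$ has an independent set of size $\kappa^+$ and no perfect one. In the countable case there is no such Borel quasi-order \cite{HMS}.
\end{remark}

\section{Independent sets after collapsing a Mahlo cardinal}\label{Mahlo section}

We now prove the matching upper bound and turn to the open dihypergraph dichotomy. In both cases, a large independent set is used to find a continuous map along which the relation pulls back to a meager set.

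\begin{definition}
Let $B\subseteq\kk$. A continuous map $f\colon\kk\to\kk$ is \emph{$B$-rich} if, for every $t\in\lk$, it is not constant on $N_t$ and $\cl f[N_t]$ meets $B$.
\end{definition}

\begin{lemma}\label{rich}
Let $B\subseteq X\subseteq\kk$, and let $f\colon\kk\to X$ be $B$-rich.
\begin{enumerate}[1.]
\item Each set $\cl f[N_t]$ contains at least $\kappa$ points of $B$.
\item If $0<\mu<\kappa$, $R$ is a $\Fs$ subset of ${}^\mu X$ and $B$ is $R$-independent, then $f^{-1}[R]$ is meager in ${}^\mu(\kk)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For item 1, build an increasing sequence $(t_i:i<\kappa)$ from $t_0=t$, taking unions at limits. Given $t_i$, choose $s_i,t_{i+1}\supseteq t_i$ such that $f[N_{s_i}]$ and $f[N_{t_{i+1}}]$ lie in disjoint clopen sets. The sets $\cl f[N_{s_i}]$ are then pairwise disjoint, and each meets $B$.

For item 2, we may assume that $R$ is closed in ${}^\mu X$. Then $f^{-1}[R]$ is closed, and we show that it contains no box $\prod_{\xi<\mu}N_{t_\xi}$. By item 1, there are pairwise distinct points $b_\xi\in B\cap\cl f[N_{t_\xi}]$. The tuple $(b_\xi:\xi<\mu)$ is not in $R$, so it has a box neighborhood disjoint from $R$. This neighborhood meets $\prod_{\xi<\mu}f[N_{t_\xi}]$.
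\end{proof}

The following form of Mycielski's theorem is essentially known. It is credited in \cite{CS} to Friedman, Miller, Motto Ros and T\"ornquist, and the use of $\Diamond_\kappa$ is the same as in \cite{SV}.

\begin{lemma}\label{Mycielski}
Assume $\Diamond_\kappa$. For $i<\kappa$, let $0<\mu_i<\kappa$ and let $M_i\subseteq{}^{\mu_i}(\kk)$ be meager. Then there is a continuous injection $e\colon\tk\to\kk$ whose range is $M_i$-independent for all $i$.
\end{lemma}
\begin{proof}
After reindexing, we may assume that each $M_i$ is nowhere dense. By $\Diamond_\kappa$ and coding, there are $i_\delta<\kappa$ and tuples $\bar s_\delta$ of $\mu_{i_\delta}$ elements of ${}^\delta2$, for $\delta<\kappa$, with the following property. For every $i<\kappa$ and $(a_\xi:\xi<\mu_i)$ in $\tk$, there are stationarily many $\delta$ with $i_\delta=i$ and $\bar s_\delta=(a_\xi\res\delta:\xi<\mu_i)$.

We define $p_s\in\lk$ for $s\in{}^\delta2$ by recursion on $\delta$. First let $p'_{s\conc k}=p_s\conc k$ at successor stages, and $p'_s=\bigcup_{\varepsilon<\delta}p_{s\res\varepsilon}$ at the other stages. If the entries $s_\xi$ of $\bar s_\delta$ are pairwise distinct, choose $p_{s_\xi}\supseteq p'_{s_\xi}$ such that $\prod_\xi N_{p_{s_\xi}}$ misses $M_{i_\delta}$. For all other $s$, let $p_s=p'_s$.

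The map $e(a)=\bigcup_{\delta<\kappa}p_{a\res\delta}$ is a continuous injection. If $(a_\xi:\xi<\mu_i)$ is injective, then it is guessed, together with $i$, at some $\delta$ for which the $a_\xi\res\delta$ are pairwise distinct. So its image is not in $M_i$.
\end{proof}

We fix some notation for the L\'evy collapse. In the ground model $V$, let $\kappa$ be any uncountable regular cardinal and let $\lambda>\kappa$ be inaccessible. Write $\PP_\beta=\Col(\kappa,{<}\beta)$, and let $\PP_{\alpha,\beta}$ be its part with coordinates in $[\alpha,\beta)$. Let $G$ be $\PP_\lambda$-generic over $V$, and put $G_\beta=G\cap\PP_\beta$.

We use the following standard facts (see, e.g., \cite{Cummings}). The forcing $\PP_\lambda$ is ${<}\kappa$-closed, and $\PP_\nu$ has the $\nu$-chain condition for inaccessible $\nu>\kappa$. In $V[G]$ we have $\lambda=\kappa^+$, $\kappa^{<\kappa}=\kappa$ and $\Diamond_\kappa$. Every element of $H(\kappa^+)^{V[G]}$ lies in $V[G_\beta]$ for some $\beta<\lambda$, and $\lambda$ is inaccessible in each such model.

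Call a poset $\QQ\in V[G_\beta]$ \emph{small} if, in $V[G_\beta]$, it is ${<}\kappa$-closed, has a largest element and has size less than $\lambda$. In $V[G]$, a small poset is still ${<}\kappa$-closed, and at most $\kappa$ of its subsets lie in $V[G_\beta]$. Therefore $V[G]$ contains $\QQ$-generic filters over $V[G_\beta]$ through any given condition.

\begin{lemma}\label{names}
Let $W=V[G_\alpha]$ with $\alpha<\lambda$. Let $\QQ\in W$ be small, and let $\tau\in W$ be a $\QQ$-name for an element of $\kk$. For $q\in\QQ$, put
\[
U_q=\{s\in\lk:\text{some }r\leq q\text{ forces }s\subseteq\tau\}.
\]
In $V[G]$, there are a continuous $f\colon\kk\to\kk$ and conditions $q_t\in\QQ$, for $t\in\lk$, such that:
\begin{enumerate}[1.]
\item the proper initial segments of elements of $f[N_t]$ are exactly the elements of $U_{q_t}$, so that $\cl f[N_t]=[U_{q_t}]$;
\item for comeager many $(a,b)$, there is a $\QQ\times\QQ$-generic filter $g\times h$ over $W$ with $f(a)=\tau^g$ and $f(b)=\tau^h$.
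\end{enumerate}
\end{lemma}
\begin{proof}
Let $q_\emptyset$ be the largest condition. If $t$ has length $\delta$, let $(q_{t\conc i}:i<\kappa)$ list all conditions below $q_t$ that decide $\tau\res(\delta+1)$. These are dense below $q_t$. If $t$ has limit length, let $q_t$ be a lower bound of the conditions attached to its proper initial segments.

Let $f(a)$ be the union of the initial segments of $\tau$ decided by the conditions $q_{a\res\delta}$. Then $f$ is continuous and maps $N_t$ into $[U_{q_t}]$. If $s\in U_{q_t}$, then some $q_{t\conc i}$ forces $s\subseteq\tau$, and so $f[N_{t\conc i}]\subseteq N_s$. This proves item 1.

For each dense open $D\subseteq\QQ\times\QQ$ in $W$, the set of pairs $(a,b)$ such that $(q_{a\res\delta},q_{b\res\delta})\in D$ for some $\delta$ is open and dense. There are at most $\kappa$ such sets $D$. For $(a,b)$ in the resulting comeager set, the filters generated by the $q_{a\res\delta}$ and by the $q_{b\res\delta}$ are as required in item 2.
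\end{proof}

\begin{lemma}\label{reflection}
If $\lambda$ is Mahlo in $V$, then in $V[G]$ every $B\subseteq\kk$ of size $\kappa^+$ has a $B$-rich map.
\end{lemma}
\begin{proof}
Fix a name $\dot B$ for $B$, and work in $V$. For each $\beta<\lambda$, there are fewer than $\lambda$ nice $\PP_\beta$-names $\dot U$ for subsets of $\lk$. For each of them, choose a maximal antichain in $\PP_\lambda$ of conditions deciding whether $\dot B$ meets $[\dot U]$. These antichains have size less than $\lambda$. As $\lambda$ is Mahlo, there is an inaccessible $\nu$ with $\kappa<\nu<\lambda$ such that all the antichains chosen for $\beta<\nu$ are contained in $\PP_\nu$.

Let $W=V[G_\nu]$. By the $\nu$-chain condition, every $U\subseteq\lk$ in $W$ has a nice $\PP_\beta$-name for some $\beta<\nu$. Hence
\begin{equation}\label{decided}
\text{for such $U$, the trivial condition of $\PP_{\nu,\lambda}$ decides over $W$ whether $\dot B$ meets $[U]$.}
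\end{equation}

Since $\kk\cap W$ has size $\kappa$ in $V[G]$, some element of $B$ is not in $W$. So there are $\beta<\lambda$, a $\PP_{\nu,\beta}$-name $\tau\in W$ for an element of $\kk$, and $p\in\PP_{\nu,\beta}$ which forces $\tau\in\dot B\setminus W$ in $\PP_{\nu,\lambda}$. Let $\QQ$ be the part of $\PP_{\nu,\beta}$ below $p$.

For $q\in\QQ$, the tree $U_q$ belongs to $W$, and $q$ forces $\tau\in\dot B\cap[U_q]$. By \eqref{decided}, $B$ meets $[U_q]$, whether or not $q$ is in $G$. Also, $U_q$ has two incomparable nodes, since $q$ forces $\tau\notin W$. So the map given by Lemma~\ref{names} is $B$-rich.
\end{proof}

The second part of the next theorem allows families of relations, as Dole\v zal and Kubi\'s \cite{DK} do in the countable case.

\begin{theorem}\label{exact}
Let $\kappa$ be an uncountable regular cardinal.
\begin{enumerate}[1.]
\item Suppose that $\kappa^{<\kappa}=\kappa$ and that $\D$ holds, even just for binary $\Fs$ relations on $\kk$, or just for closed ternary ones. Then $\kappa^+$ is Mahlo in $L$.
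\item If $\lambda>\kappa$ is Mahlo, then $\D$ holds in every $\Col(\kappa,{<}\lambda)$-generic extension. More generally, in such an extension, let $\mathcal R$ be a family of at most $\kappa$ many $\Fs$ relations of arities less than $\kappa$ on an analytic set $X$. If some set of size $\kappa^+$ is independent for all members of $\mathcal R$, then so is some perfect set.
\end{enumerate}
In particular, $\mathrm{CH}+\mathrm D_{\omega_1}$ is equiconsistent with a Mahlo cardinal.
\end{theorem}
\begin{proof}
Item 1 follows from Theorem~\ref{square} and Jensen's theorem that $\square_\kappa$ holds unless $\kappa^+$ is Mahlo in $L$ \cite{Jensen}.

For item 2, work in $V[G]$. We may assume that the equality relation on $X$ belongs to $\mathcal R$. Let $B\subseteq X$ have size $\kappa^+$ and be independent for all members of $\mathcal R$. Fix a closed set $Y$, a continuous surjection $h\colon Y\to X$, and a set $B'\subseteq Y$ which $h$ maps bijectively onto $B$.

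By Lemma~\ref{reflection}, there is a $B'$-rich map $f$. Every basic neighborhood of a value of $f$ contains some $\cl f[N_t]$, and so meets $B'$. Thus $f$ maps into $Y$. By continuity, the closure of $h[f[N_t]]$ contains $h[B'\cap\cl f[N_t]]$. This is an infinite subset of $B$ by Lemma~\ref{rich}, so $h\circ f$ is $B$-rich.

By Lemma~\ref{rich} again, each member of $\mathcal R$ has a meager preimage under $h\circ f$. Apply Lemma~\ref{Mycielski} to these preimages to get a map $e$. Then $h\circ f\circ e$ is continuous. It is injective because equality is in $\mathcal R$, and its range is independent for all members of $\mathcal R$.
\end{proof}

We now recall the dichotomy of \cite{SS}. Let $H\subseteq{}^\kappa(\kk)$ be a set of non-constant sequences which is open in the box topology. Let $\ODD$ be the statement that, for every such $H$, one of the following holds.
\begin{enumerate}[(a)]
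\item $\kk$ is the union of $\kappa$ sets $A$ with $H\cap{}^\kappa A=\emptyset$.
\item There is a continuous $f\colon\kk\to\kk$ such that $(f(a_i):i<\kappa)\in H$ whenever $t\in\lk$ and $a_i\in N_{t\conc i}$ for all $i<\kappa$.
\end{enumerate}
This is $\mathsf{ODD}^\kappa_\kappa(\kk)$ in the notation of \cite{SS}. By \cite[Theorem~1.4(2)]{SS}, it holds after a Mahlo cardinal is L\'evy-collapsed to $\kappa^+$.

\begin{corollary}\label{ODD}
$\ODD$ implies that $\square_\kappa$ fails, and hence that $\kappa^+$ is Mahlo in $L$.
\end{corollary}
\begin{proof}
We first show that, under $\ODD$, every $B\subseteq\kk$ of size $\kappa^+$ has a $B$-rich map. Let $H$ consist of the sequences $(x_i:i<\kappa)$ for which some $b\in B$ lies in the closure of $\{x_i:i<\kappa\}$ but differs from every $x_i$. These sequences are not constant. The set $H$ is box-open, since $b$ remains a witness if each $x_i$ is replaced by a point agreeing with it on $\Delta(x_i,b)+1$.

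If $H\cap{}^\kappa A=\emptyset$, then every point of $A\cap B$ is isolated in $A$, so $|A\cap B|\leq\kappa$. Thus (a) fails. A map $f$ as in (b) is $B$-rich, because each $f[N_t]$ contains all terms of some sequence in $H$.

Now assume $\square_\kappa$ as well. Let $R$ be the complement of $S$, let $B$ be the $R$-independent set from the proof of Theorem~\ref{square}, and let $f$ be $B$-rich. By Lemma~\ref{rich}, $f^{-1}[S]$ is comeager. This contradicts Lemmas~\ref{comparison} and~\ref{category}.
\end{proof}

\begin{remark}\label{ODD implies D}
The proof of item 2 of Theorem~\ref{exact} uses only $\Diamond_\kappa$ and the existence of rich maps. So $\ODD$ and $\Diamond_\kappa$ together imply $\D$.
\end{remark}

\section{Borel equivalence relations}\label{Silver section}

In this section $\lambda$ is only assumed to be inaccessible, and we keep the notation introduced before Lemma~\ref{names}. The plan is as follows. Either some name produces inequivalent points under mutually generic filters, and we get a perfect set, or every equivalence class is described by a name in a fixed intermediate model. This is the usual division into unpinned and pinned names (compare \cite{Fr,LZ}). In the second case there are $\lambda$ many names to consider. Following Stern \cite{Stern}, we replace them by descriptions whose rank is bounded in terms of the Borel rank of the relation. There are fewer than $\lambda$ of these.

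A \emph{code} $d$ for a Borel set $[\![d]\!]\subseteq\kk\times\kk$ is built by well-founded recursion. It is a pair $(s,t)$, coding $N_s\times N_t$, or has the form $\neg d'$ or $\bigwedge_{i<\kappa}d_i$, coding a complement or an intersection. Each code belongs to $H(\kappa^+)$ and has a rank $\rho(d)<\kappa^+$ in this recursion. Membership of a given pair in $[\![d]\!]$ is absolute between transitive models of ZFC containing the pair and $d$.

Work in $V[G]$, and fix $W=V[G_\alpha]$ with $\alpha<\lambda$. Let $\QQ\in W$ be small, and let $\tau\in W$ be a $\QQ$-name for an element of $\kk$. For $q\in\QQ$ and codes $d\in W$, define $\varphi(q,d)$ in $W$ by recursion on $d$:
\begin{align*}
\varphi(q,(s,t))&=\begin{cases}(0,\{s\})&\text{if $q$ forces $t\subseteq\tau$,}\\ (0,\emptyset)&\text{otherwise,}\end{cases}\\
\varphi(q,\neg d)&=(1,\{\varphi(r,d):r\leq q\}),\\
\varphi\Bigl(q,\bigwedge_{i<\kappa}d_i\Bigr)&=(2,\{\varphi(q,d_i):i<\kappa\}).
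\end{align*}
Interpret these objects as subsets of $\kk$ in $V[G]$ by
\[
\|(0,A)\|=\bigcup_{s\in A}N_s,\qquad
\|(1,A)\|=\kk\setminus\bigcup_{\psi\in A}\|\psi\|,\qquad
\|(2,A)\|=\bigcap_{\psi\in A}\|\psi\|.
\]
Note that $\|\psi\|$ depends only on $\psi$, and not on the poset or the name that produced it.

\begin{lemma}\label{descriptions}
Let $q\in\QQ$, and let $d\in W$ be a code.
\begin{enumerate}[1.]
\item $\varphi(q,d)\in(V_\zeta)^W$, where $\zeta=\kappa+\omega\cdot(\rho(d)+1)$.
\item If $\alpha\leq\beta<\lambda$ and $y\in\kk\cap V[G_\beta]$, then $y\in\|\varphi(q,d)\|$ iff $q$ forces $(y,\tau)\in[\![d]\!]$ over $V[G_\beta]$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both items are proved by induction on $d$. For item 1, the basic objects lie in $V_\kappa$. At each later step we form a set of earlier objects and an ordered pair. This adds only finitely much to the supremum of their ranks, however large $\QQ$ is.

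For the basic case of item 2, a filter generic over $V[G_\beta]$ is also generic over $W$. It follows that $q$ forces $t\subseteq\tau$ over one of these models iff it does so over the other. For the inductive steps, $q$ forces a negation iff no $r\leq q$ forces the negated statement, and $q$ forces a conjunction iff it forces every conjunct.
\end{proof}

Suppose now that $d\in W$ and that $E=[\![d]\!]$ is an equivalence relation on $\kk$ in $V[G]$. In forcing statements, $E$ is interpreted by the code $d$. Let $\tau_0$ and $\tau_1$ be the left and right copies of $\tau$ in $\QQ\times\QQ$. Call $q\in\QQ$ \emph{pinned} if $(q,q)$ forces $\tau_0\mathrel E\tau_1$ over $W$. The set of pinned conditions belongs to $W$.

\begin{lemma}\label{pinned}
If $E$ has no perfect independent set in $V[G]$, then the pinned conditions are dense in $\QQ$.
\end{lemma}
\begin{proof}
First we show that if $(q,r)$ forces $\tau_0\mathrel E\tau_1$, then $q$ is pinned. Given $q_0,q_1\leq q$, choose in $V[G]$ a $\QQ^3$-generic filter $g_0\times g_1\times h$ over $W$ containing $(q_0,q_1,r)$. Both $\tau^{g_0}$ and $\tau^{g_1}$ are $E$-equivalent to $\tau^h$, and hence to each other. So $(q_0,q_1)$ does not force that $\tau_0$ and $\tau_1$ are inequivalent. Thus $q$ is pinned.

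Now suppose that no condition below $p$ is pinned. By the previous paragraph, $(p,p)$ forces that $\tau_0$ and $\tau_1$ are inequivalent. Apply Lemma~\ref{names} to the part of $\QQ$ below $p$. This gives a continuous $f$ such that $f^{-1}[E]$ is meager. By Lemma~\ref{Mycielski}, there is a continuous $e\colon\tk\to\kk$ such that $f\circ e$ sends distinct points to inequivalent points. So $E$ has a perfect independent set.
\end{proof}

\begin{theorem}\label{Silver}
Let $\kappa$ be an uncountable regular cardinal, and let $\lambda>\kappa$ be inaccessible. In every $\Col(\kappa,{<}\lambda)$-generic extension, each Borel equivalence relation on an analytic subset of $\kk$ has either at most $\kappa$ classes or a perfect set of pairwise inequivalent elements.
\end{theorem}
\begin{proof}
First let $E$ be a Borel equivalence relation on all of $\kk$ with no perfect independent set. Choose a code $d$ for $E$ and $\alpha<\lambda$ with $d\in W=V[G_\alpha]$. Put $\zeta=\kappa+\omega\cdot(\rho(d)+1)$, so that $\zeta<\lambda$. We claim that every $E$-class has the form $\|\psi\|$ for some $\psi\in(V_\zeta)^W$.

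Let $x\in\kk$. For some $\gamma<\lambda$, we have $x=\tau^g$, where $\QQ=\PP_{\alpha,\gamma}$, $g=G\cap\QQ$, and $\tau\in W$ is a $\QQ$-name for an element of $\kk$. By Lemma~\ref{pinned}, $g$ contains a pinned condition $q$. We show that the class of $x$ is $\|\varphi(q,d)\|$.

Given $y\in\kk$, choose $\beta$ with $\gamma\leq\beta<\lambda$ and $y\in V[G_\beta]$. Suppose that $h\in V[G]$ is $\QQ$-generic over $V[G_\beta]$ and contains $q$. Then $g\times h$ is generic over $W$, so $x\mathrel E\tau^h$. Consequently,
\[
y\mathrel E x\iff y\mathrel E\tau^h.
\]
There is such an $h$ through every $r\leq q$. Therefore $y\mathrel Ex$ iff $q$ forces $y\mathrel E\tau$ over $V[G_\beta]$. By Lemma~\ref{descriptions}, this holds iff $y\in\|\varphi(q,d)\|$, and $\varphi(q,d)\in(V_\zeta)^W$. This proves the claim.

Since $\lambda$ is inaccessible in $W$, the set $(V_\zeta)^W$ has size at most $\kappa$ in $V[G]$. So $E$ has at most $\kappa$ classes.

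Now let $E$ be a Borel equivalence relation with more than $\kappa$ classes on an analytic set $X$. Fix a closed set $Y$ and a continuous surjection $k\colon Y\to X$. Pull $E$ back to $Y$ along $k$, and make $\kk\setminus Y$ a single class. This gives a Borel equivalence relation on $\kk$ with more than $\kappa$ classes. By the first part, some continuous $e\colon\tk\to\kk$ sends distinct points to inequivalent points. At most one value of $e$ is outside $Y$, so $e$ maps some basic open subset of $\tk$ into $Y$. That subset is homeomorphic to $\tk$, and $k\circ e$ is injective on it with $E$-independent range.
\end{proof}

\begin{remark}
The hypothesis of Theorem~\ref{Silver} is optimal. Applied to equality on closed sets, its conclusion gives the perfect set property for closed sets. This implies that $\kappa^+$ is inaccessible in $L$ (see \cite[Remark~2.6]{SV}). So the Silver dichotomy for Borel equivalence relations is equiconsistent with an inaccessible cardinal above $\kappa$.
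\end{remark}

We end by combining Theorem~\ref{Silver} with the lower bounds. The least inaccessible cardinal above $\kappa$ is not Mahlo, so Theorem~\ref{exact}, Corollary~\ref{ODD} and \cite[Theorem~1.4(1)]{SS} give the following.

\begin{corollary}
Assume $V=L$. Let $\kappa$ be uncountable and regular, and suppose that $\lambda$ is the least inaccessible cardinal above $\kappa$. In every $\Col(\kappa,{<}\lambda)$-generic extension, the Silver dichotomy holds for Borel equivalence relations, and $\ODD$ holds for dihypergraphs definable from $\kappa$-sequences of ordinals. However, both $\D$ and the unrestricted $\ODD$ fail there.
\end{corollary}

\end{document}
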